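\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}


\begin{document}

\title[At most two limit cycles]
{At most two limit cycles for the Gray--Scott system\\ and for SIRS models with Hill incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\subsection*{Abstract}
We determine the maximum number of limit cycles of a five-parameter family of planar systems. The family contains the Gray--Scott and Klausmeier kinetics and the SIRS epidemic models with incidence $kI^pS/(1+\beta I^p)$, for all real $p>1$ and $\beta\ge0$. It was known that two small limit cycles can bifurcate from an equilibrium. We prove that, for all values of the parameters, there are at most two periodic orbits, counted with multiplicity. For autocatalysis of any order $p>1$ we also show that there is a single homoclinic curve and a single curve of double cycles, and we give the exact number of limit cycles in terms of these curves and the Hopf curve. The main tool is a criterion for a periodic orbit of a Li\'enard equation to have multiplicity at most two. It rests on a hypersurface without contact, which is constructed from the solutions of the damped linear oscillator.

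\subsection*{Keywords} Limit cycle, Gray--Scott model, SIRS model, Li\'enard equation, Rotated vector fields, Bifurcation.

\subsection*{2020 Mathematics Subject Classification} Primary: 34C07; Secondary: 34C23, 37G15, 92D30, 92E20.

\section{Introduction and main results}

Consider, on the half-plane $v>0$, the differential systems
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dot u=\alpha m-u-cv-u\,\phi(v),\\[2pt]
\dot v=u\,\phi(v)-mv,
\end{array}\right.
\qquad \phi(v)=\frac{v^p}{1+hv^p},
\end{equation}
where $p>1$ is real, $\alpha,m>0$ and $c,h\ge0$. When $c=h=0$ they become
\begin{equation}\label{reac}
\dot u=\alpha m-u-uv^p,\qquad \dot v=uv^p-mv,
\end{equation}
the equations of an autocatalytic reaction of order $p$ in a stirred flow reactor. For $p=2$ this is the Gray--Scott system \cite{GS},
\[
\dot U=\mathsf F(1-U)-UV^2,\qquad \dot V=UV^2-(\mathsf F+\mathsf k)V,
\]
rescaled so that $m=1+\mathsf k/\mathsf F$ and $\alpha=\sqrt{\mathsf F}/(\mathsf F+\mathsf k)$. It is also the kinetic part of Klausmeier's vegetation model \cite{Kl}.

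The family has a second origin in epidemiology. With constant population $N$, the SIRS model of Liu, Levin and Iwasa \cite{LLI} is
\begin{equation}\label{sirs}
\dot S=(d+\delta)(N-S)-\delta I-\frac{kI^pS}{1+\beta I^q},\qquad
\dot I=\frac{kI^pS}{1+\beta I^q}-(d+\gamma)I.
\end{equation}
For the power incidence ($q=0$) and for the Hill incidence ($q=p$), a rescaling of $S$, $I$ and the time turns \eqref{sirs} into \eqref{sys}.

The limit cycles of these models have been studied many times. For the Gray--Scott system, Bogdanov--Takens and Bautin bifurcations are established in \cite{DHP}, where the global bifurcation curves are followed numerically, and the phase portraits in the Poincar\'e disc are studied in \cite{CLL}. For \eqref{sirs} with $p=q=2$, Ruan and Wang \cite{RW} discussed the existence of none, one or two limit cycles, and it was proved in \cite{THRZ} that the weak focus has order at most two. Hopf bifurcations of codimension two were found in \cite{ZCDZ} for $q=p$ and in \cite{YTZ} for $q=0$. Thus two limit cycles can coexist. These bifurcation results do not exclude further cycles far from the equilibrium, and we are not aware of a proof that two is the maximum, even for the Gray--Scott system. We prove it for the whole family.

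\begin{theorem}\label{main}
The following holds for system \eqref{sys}.
\begin{enumerate}[(a)]
\item It has at most two periodic orbits, counted with multiplicity.
\item If there are two distinct ones, they are nested and hyperbolic, the inner one is attracting and the outer one is repelling. A non-hyperbolic periodic orbit is double, attracting from the inside and repelling from the outside.
\item For every $p>1$ there are values of $\alpha$ and $m$ for which the system has two limit cycles for all sufficiently small $c,h\ge0$.
\end{enumerate}
\end{theorem}

For system \eqref{reac} we can also say when each number of limit cycles occurs. Set
\[
\alpha_0=p\,(p-1)^{(1-p)/p},\qquad \alpha_1=2p\,(2p-1)^{(1-p)/p}.
\]
For $\alpha>\alpha_0$ let $v_e$ be the larger of the two positive solutions of $v+v^{1-p}=\alpha$. The Hopf bifurcation takes place at $m_H=(1+v_e^p)/(p-1)$.

\begin{theorem}\label{diag}
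System \eqref{reac} has no periodic orbits when $\alpha\le\alpha_0$. For each $\alpha>\alpha_0$ the following holds.
\begin{enumerate}[(a)]
\item The system has a saddle loop for exactly one value $m=m_L$. For this value the divergence at the saddle is positive.
\item If $\alpha\le\alpha_1$, then $m_L<m_H$, and there is a periodic orbit if and only if $m_L<m<m_H$. It is unique, hyperbolic and repelling.
\item If $\alpha>\alpha_1$, there is a value $m_D>\max(m_L,m_H)$ such that the system has one hyperbolic repelling cycle for $m_L<m<m_D$, one hyperbolic attracting cycle for $m_H<m<m_D$, one double cycle for $m=m_D$, and no other periodic orbits.
\end{enumerate}
\end{theorem}

In particular, the curve of double cycles never reaches the homoclinic curve. For the Gray--Scott system $\alpha_0=2$ and $\alpha_1=4/\sqrt3$. On the Hopf curve these values give the Bogdanov--Takens point $(\mathsf k,\mathsf F)=(1/16,1/16)$ and the Bautin point $(\mathsf k,\mathsf F)=(9/256,3/256)$.

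\smallskip

The proofs have three ingredients:
\begin{itemize}
\item We write \eqref{sys} as a Li\'enard equation $\ddot x+f(x)\dot x+g(x)=0$ and cut each periodic orbit along the line $f=0$. Its halves become arcs of two oscillators with constant damping, see Section~\ref{form}.
\item We fit to each arc a linear oscillator with the same end velocities and the same flight time. This produces a hypersurface without contact for the variational equations. It shows that a periodic orbit is at most double when one of the two forces is convex and the other is concave, see Section~\ref{mult}.
\item We check that in our family the forces have these shapes whenever a non-hyperbolic periodic orbit exists, see Section~\ref{branches}.
\end{itemize}

The coordinates of the first step are those of Coppel \cite{Co}. The passage from the sign of the second derivative of the return map to a bound of two cycles, by means of rotated vector fields \cite{Duff,Perko}, is classical, see \cite{Ry}. The works closest to our second step are \cite{OA} and \cite{CCT}. The idea of fitting a two-parameter model to the end data of a half-orbit, and of following the fit as the section moves, is used in \cite{OA} to solve the quintic case of the Lins--de Melo--Pugh conjecture. It is developed into general criteria in \cite{CCT}. In both papers the independent variable is the potential $G=\int g$, and the models have $f/g$ affine in $G$.

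The two-cycle criterion \cite[Theorem 1.3]{CCT} requires $f/g$ to be concave in $G$ on one side of the equilibrium. This fails on both sides for the Gray--Scott system whenever it has a periodic orbit. The theorems of \cite{CCT} on parameter families require a potential well of infinite depth, whereas ours is bounded by a saddle. Here the independent variable is $F=\int f$ and the models have $g/f$ affine in $F$. They can be integrated explicitly, and no step of the proof needs a computer.

Some restriction on the exponents in \eqref{sirs} is necessary, because five small limit cycles can appear when $p$ and $q$ are independent \cite{YTZ}. We also note that Theorem~\ref{diag} does not determine the sign of $m_L-m_H$ for $\alpha>\alpha_1$.

\section{Li\'enard form of the system}\label{form}

The function $x=\int_1^v d\tau/\phi(\tau)$ maps $(0,\infty)$ onto an interval $(-\infty,x_\infty)$, where $x_\infty=\infty$ if and only if $h>0$. We regard functions of $v$ also as functions of $x$.

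\begin{lemma}\label{lie}
In the variables $x$ and $z=u-mv/\phi(v)$, system \eqref{sys} is
\begin{equation}\label{L}
\dot x=z,\qquad \dot z=-f(x)z-g(x),
\end{equation}
with
\begin{equation}\label{fg}
f=c_1\phi(v)-c_2,\qquad g=\gamma_1v+\gamma_2v^{1-p}-\gamma_0 .
\end{equation}
Here $c_1=1+mph$, $c_2=m(p-1)-1$, $\gamma_0=\alpha m$, $\gamma_1=m+mh+c$ and $\gamma_2=m$.
\end{lemma}

\begin{proof}
We have $v/\phi=v^{1-p}+hv$, $\dot v=\phi z$ and $\dot u=-(1+\phi)z-g$. Hence \eqref{L} holds with $f=1+\phi+m\big(h-(p-1)v^{-p}\big)\phi$. It remains to use $v^{-p}\phi=1-h\phi$.
\end{proof}

In the rest of the paper we study \eqref{L}--\eqref{fg} for arbitrary $c_1,\gamma_1,\gamma_2>0$ and $c_2,\gamma_0\in\R$. Then $f'>0$. As a function of $v$, $g$ is strictly convex and tends to $+\infty$ at both ends of $(0,\infty)$.

As for any second order equation, a periodic orbit $\Gamma$ is formed by two graphs over an interval $[\xi,\xi']$, one in $z\ge0$ and one in $z\le0$, and $g(\xi)<0<g(\xi')$. So, if $\Gamma$ exists, $g$ has exactly two zeros $x_s<x_e$. They are simple, $(x_s,0)$ is a saddle, and $x_s<\xi<x_e<\xi'$. A saddle loop has the same shape, with $\xi=x_s$. If $G'=g$, then
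\begin{equation}\label{energy}
\frac{d}{dt}\Big(\frac{z^2}2+G(x)\Big)=-f(x)z^2 .
\end{equation}
Therefore, in both cases, $f$ has its only zero at a point $x_0\in(\xi,\xi')$.

Set $F(x)=\int_{x_0}^xf\ge0$ and define two analytic functions $\lambda_+$ and $\lambda_-$ by
\[
\lambda_\pm(F(x))=\frac{g(x)}{f(x)}\qquad\text{for }\ \pm(x-x_0)>0 .
\]
They may be unbounded near $0$, but they are integrable there because $\lambda_\pm\,dF=g\,dx$. With $w=F(x)$ and the new time $ds=f\,dt$ we get $w_s=z$. On each side of the line $x=x_0$, system \eqref{L} becomes
\begin{equation}\label{osc}
w_{ss}+w_s+\lambda(w)=0,
\end{equation}
with $\lambda=\lambda_\pm$.

\begin{definition}
Let $\lambda$ be smooth and integrable on $(r,W]$. An \emph{arc of $\lambda$ over the level $r$}, of height $W$, is a $C^1$ function $w:[0,T]\to[r,W]$ that solves \eqref{osc} on $(0,T)$, satisfies $w(0)=w(T)=r$, and has exactly one critical point in $[0,T]$, at which $w=W$. Its \emph{data} are $(P,Q,T)$, where $P=w_s(0)>0$ and $Q=-w_s(T)>0$.
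\end{definition}

Since the top of an arc is not an equilibrium, $\lambda(W)>0$. The part of an arc above a level $y\in[r,W)$ is again an arc. We denote its data by $P(y),Q(y),T(y)$ and put $P(W)=Q(W)=0$. By \eqref{osc},
\begin{equation}\label{PQT}
P'=-1-\frac{\lambda}{P},\qquad Q'=1-\frac{\lambda}{Q},\qquad T'=-\frac1P-\frac1Q .
\end{equation}
It follows that
\begin{equation}\label{area}
P(y)^2-Q(y)^2=2\int_y^W(P+Q),
\end{equation}
and in particular $P>Q$.

Now keep the level $y$ fixed, vary the initial velocity and set $E=P^2/2$. The vector field of \eqref{osc} has divergence $-1$, so the formula for the derivative of a transition map gives
\begin{equation}\label{first}
\frac{\partial}{\partial E}\Big(\frac{Q^2}2\Big)=e^{-T}.
\end{equation}
The second derivative is therefore governed by
\[
Z(y)=\frac{\partial T}{\partial E}.
\]

Let $\Gamma$ meet the line $x=x_0$ at $z=P>0$ and $z=-Q<0$. Starting at $(x_0,P)$, follow $\Gamma$ forward in $t$ through $x>x_0$, and backward in $t$ through $x<x_0$. In both cases $s$ increases. We obtain arcs $\Gamma_\pm$ of $\lambda_\pm$ over the level $0$, with heights $W_\pm$ and data $(P,Q,T_\pm)$, where $T_\pm$ is the integral of $|f|\,dt$ along the corresponding half of $\Gamma$.

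A level of $\Gamma_\pm$ is a vertical line of the $(x,z)$-plane, and the line $x=x_0$ is transversal to $\Gamma$. Hence $P(y)$, $Q(y)$, $T(y)$ and $Z(y)$ are defined and continuous at $y=0$, and \eqref{first} holds there too. We write $Z_\pm$ for the value of $Z(0)$ on $\Gamma_\pm$.

\begin{lemma}\label{return}
A periodic orbit $\Gamma$ is hyperbolic if and only if $T_+\ne T_-$. If $T_+=T_-$ and $Z_+<Z_-$, then $\Gamma$ is double, attracting from the inside and repelling from the outside.
\end{lemma}

\begin{proof}
For $E$ near $P^2/2$, the orbit through $(x_0,\sqrt{2E})$ returns to $x=x_0$ at $z=-Q_+(E)$ in forward time and at $z=-Q_-(E)$ in backward time. The Poincar\'e map is $Q_-^{-1}\circ Q_+$. So $D=(Q_+^2-Q_-^2)/2$ is a displacement function, positive where the orbits spiral outwards. By \eqref{first}, $D'=e^{-T_+}-e^{-T_-}$. When $T_+=T_-=T$ we get $D''=e^{-T}(Z_--Z_+)$.
\end{proof}

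\section{Proof of Theorems \ref{main} and \ref{diag}}\label{proofs}

We first show that the periodic orbits of a rotated family of systems \eqref{L}--\eqref{fg} form a single branch, which joins a saddle loop to the Hopf point.

\begin{proposition}\label{rot}
Let $g$ be as in \eqref{fg}, with two zeros $x_s<x_e$. Let $f_\mu=c_1(\mu)\phi-c_2(\mu)$, with $c_1>0$, depend analytically on $\mu\in(\mu_-,\mu_+)$. Assume that $\partial_\mu f_\mu<0$ and that $f_\mu\to\mp\infty$ as $\mu\to\mu_\pm$, locally uniformly in $x$. Define $\mu_H$ by $f_{\mu_H}(x_e)=0$. Then there is a continuous function $M:[x_s,x_e)\to(\mu_-,\mu_+)$, analytic on $(x_s,x_e)$, with the following properties.
\begin{enumerate}[(i)]
\item For $\xi\in(x_s,x_e)$, the orbit through $(\xi,0)$ is periodic if and only if $\mu=M(\xi)$. There is a saddle loop if and only if $\mu=M(x_s)$, and then $f_\mu(x_s)<0$.
\item The multiplicity of this periodic orbit is the order of vanishing of $M-M(\xi)$ at $\xi$. The orbit is repelling if $M'(\xi)>0$ and attracting if $M'(\xi)<0$. If it is double, attracting from the inside and repelling from the outside, then $M''(\xi)<0$.
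\item $M'>0$ near $x_s$, and $M(\xi)\to\mu_H$ as $\xi\to x_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi\in(x_s,x_e)$, the forward and backward orbits of $(\xi,0)$ begin as graphs $z=z_+(x)$ and $z=-z_-(x)$, with $z_\pm>0$ on maximal intervals $(\xi,x^\pm)$. For $\xi=x_s$ we use instead the unstable and stable separatrices of the saddle that lie in $x>x_s$. We have
\[
z_\pm'=\mp f_\mu-\frac{g}{z_\pm}.
\]
These functions cannot blow up before $x_\infty$, and they cannot return to zero where $g<0$. So $x_e\le x^\pm\le x_\infty$, and $z_\pm\to0$ at $x^\pm$ when $x^\pm<x_\infty$.

The equality $x^+=x_e$ requires $(x_e,0)$ to be an attracting node, and $x^-=x_e$ requires it to be a repelling node. Hence they do not hold together. Neither can $x^+=x^-=x_\infty$. Indeed, in that case the identity $(z_++z_-)'=-g(1/z_++1/z_-)$ shows that $z_+$ is bounded and $g/z_+$ is integrable on $(x_e,x_\infty)$. Then $g$ is integrable there, which is false if $h>0$. Also $\int_{x_e}^x f_\mu$ is bounded, which is false if $h=0$, since then $f_\mu\,dx\sim c_1\,dv$. We conclude that the orbit is periodic, or a loop when $\xi=x_s$, if and only if $x^+=x^-$.

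\smallskip
\emph{Continuity.} The maps $(\xi,\mu)\mapsto x^\pm\in[x_e,x_\infty]$ are lower semicontinuous by continuous dependence of solutions. At $\xi=x_s$ we also use that orbits passing near a hyperbolic saddle follow its separatrices. Upper semicontinuity is trivial where $x^\pm=x_\infty$, and follows from transversality where $x_e<x^\pm<x_\infty$. Where $x^\pm=x_e$, it holds because the hyperbolic node also captures the nearby orbits.

\smallskip
\emph{Monotonicity.} Fix $\xi$, take $\mu_1>\mu_2$, and let $z_1,z_2$ be the corresponding functions $z_+$. Their difference $d=z_1-z_2$ tends to $0$ at $\xi$ and satisfies
\[
d'=(f_{\mu_2}-f_{\mu_1})+\frac{g\,d}{z_1z_2}.
\]
On $(\xi,x_e)$ we have $d'>0$ wherever $d\le0$. A point with $d\le0$ would thus force $d(\xi+)<0$, so $d>0$ on $(\xi,x_e)$. After that $d$ cannot vanish while $z_1,z_2>0$, since $d'>0$ at its zeros, and it increases for $x\ge x_e$. Hence $x^+(\mu_1)\ge x^+(\mu_2)$, with strict inequality if $x_e<x^+(\mu_2)<x_\infty$. In the same way $x^-(\mu_2)\ge x^-(\mu_1)$, with strict inequality if $x_e<x^-(\mu_1)<x_\infty$.

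\smallskip
\emph{Existence.} Fix $x_1>x_e$ with $G(x_1)<G(\xi)$, and let $\|g\|$ be the maximum of $|g|$ on $[\xi,x_1]$. Suppose that $f_\mu\le-L<0$ on this interval. Then $z_+^2/2+G$ increases there, so $x^+>x_1$. On the other hand $z_-\le\|g\|/L$ and $z_-^2/2+G$ decreases. Thus $x^-\ge x_1$ would imply $G(x_1)-G(x_e)\le\|g\|^2/(2L^2)$, which is false for large $L$. Therefore $x^+>x^-$ for $\mu$ near $\mu_+$. Symmetrically, $x^+<x^-$ for $\mu$ near $\mu_-$.

It follows that there is a unique number $M(\xi)$ such that
\begin{equation}\label{sign}
\operatorname{sign}(x^+-x^-)=\operatorname{sign}(\mu-M(\xi)).
\end{equation}
The function $M$ is continuous because $x^\pm$ are. At a loop we have $x_0>x_s$ by \eqref{energy}, that is, $f_\mu(x_s)<0$. This proves (i).

Near a periodic orbit, $x^+-x^-$ is an analytic displacement function, positive where the orbits spiral outwards. Its derivative with respect to $\mu$ is a positive multiple of
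\[
-\oint\partial_\mu f_\mu\,z^2\exp\Big(\int_0^tf_\mu\Big)dt>0,
\]
see \cite[Chapter 4]{Perko}. So $M$ is analytic, and locally $x^+-x^-$ is the product of $\mu-M(\xi)$ and a positive analytic function. Since increasing $\xi$ means moving inwards, (ii) follows.

As $\xi\to x_s$, the periodic orbits tend to the loop. The time that they spend near the saddle, where $f_\mu<0$, tends to infinity, while the remaining time is bounded. Hence they are hyperbolic and repelling, and $M'>0$.

Finally, fix $\mu<\mu_H$, so that $f_\mu>0$ near $x_e$. For $\xi$ near $x_e$ let $\bar\xi>x_e$ satisfy $G(\bar\xi)=G(\xi)$. By \eqref{energy}, $x^+<\bar\xi<x^-$, and so $M(\xi)>\mu$. Likewise, if $\mu>\mu_H$, then $M(\xi)<\mu$ for $\xi$ near $x_e$. This proves (iii).
\end{proof}

We also need three facts about system \eqref{L}--\eqref{fg}, whose proofs occupy Sections~\ref{mult} and~\ref{branches}. In the last two we assume that $f$ has a zero $x_0$, we denote by $v_0$ the corresponding value of $v$, and we set $\sigma=\gamma_1v_0^p/\gamma_2$.

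\begin{itemize}
\item[($\mathbf R_1$)] Every non-hyperbolic periodic orbit is double, attracting from the inside and repelling from the outside.
\item[($\mathbf R_2$)] If $h=0$, $g(x_0)\ge0$ and $\sigma\le2p-1$, there are no periodic orbits.
\item[($\mathbf R_3$)] If $h=0$, $g(x_0)=0$ and $\sigma>2p-1$, then $(x_0,0)$ is an attracting weak focus.
\end{itemize}

By ($\mathbf R_1$) and Proposition~\ref{rot}(ii), every critical point of $M$ is a nondegenerate maximum. Between two of them there would be a minimum. Hence
\begin{equation}\label{uni}
\text{$M$ has at most one critical point, and it is a nondegenerate maximum.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma~\ref{lie}, and we may assume that there is a periodic orbit, so that $g$ has two zeros. Apply Proposition~\ref{rot} to $f_\mu=f-\mu$, $\mu\in\R$. The periodic orbits of our system correspond, with their multiplicities, to the zeros of $M$ in $(x_s,x_e)$. By \eqref{uni} there are at most two. If there are two distinct zeros, then $M'>0$ at the left one, which gives the outer cycle, and $M'<0$ at the right one. Together with ($\mathbf R_1$), this proves (a) and (b). Statement (c) follows from Theorem~\ref{diag}(c), because hyperbolic cycles persist under perturbation.
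\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
After multiplying the time by $\sqrt m$ and dividing $z$ by $\sqrt m$, system \eqref{reac} takes the form \eqref{L} with
\[
f_m=\frac{1+v^p}{\sqrt m}-(p-1)\sqrt m,\qquad g=v+v^{1-p}-\alpha .
\]
The minimum of $v+v^{1-p}$ is $\alpha_0$. So for $\alpha\le\alpha_0$ we have $g\ge0$, and there are no periodic orbits. For $\alpha>\alpha_0$, Proposition~\ref{rot} applies with $\mu=m\in(0,\infty)$ and $\mu_H=m_H$. It gives (a), with $m_L=M(x_s)$.

Here $\sigma=v_0^p=m(p-1)-1$. Thus $\sigma\le2p-1$ means $m\le m_1:=2p/(p-1)$, and $m_H-m_1$ has the sign of $\alpha-\alpha_1$. For $m\ge m_H$ we have $v_0\ge v_e$, and so $g(x_0)\ge0$.

Let $\alpha\le\alpha_1$. By ($\mathbf R_2$), $M$ takes no value in $[m_H,m_1]$ on $(x_s,x_e)$. If $\alpha<\alpha_1$, this and $M(x_e-)=m_H$ imply that $M<m_H$ on $(x_s,x_e)$. By the implicit function theorem $M(\xi)$ depends continuously on $\alpha$. So for $\alpha=\alpha_1$ we get $M\le m_H$, and hence again $M<m_H$. A critical point of $M$ would be its global maximum, by \eqref{uni}, and this is incompatible with $M<m_H=M(x_e-)$. Therefore $M'>0$ on $(x_s,x_e)$, and (b) follows.

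Let $\alpha>\alpha_1$. By ($\mathbf R_3$), for $m=m_H$ and $\xi$ near $x_e$ we have $x^+<x^-$. By \eqref{sign} this means $M(\xi)>m_H$. Since $M'>0$ near $x_s$ and $M(x_e-)=m_H$, the function $M$ has a critical point. By \eqref{uni}, it increases from $m_L$ to a maximum value $m_D$ and then decreases to $m_H$. This is (c).
\end{proof}

\section{Multiplicity of the limit cycles}\label{mult}

This section does not use the particular form \eqref{fg}. Its results hold for every analytic system \eqref{L} such that $(x-x_0)f(x)>0$ for $x\ne x_0$.

\subsection{Comparison of two arcs}

\begin{lemma}\label{comp}
Let $w_1,w_2$ be arcs of $\lambda_1,\lambda_2$ over the same level $r$, with the same $P$ and the same $Q$. Let $W_1,W_2$ be their heights and $W=\min(W_1,W_2)$. Assume that, for some $y_0\in[r,W]$ and apart from finitely many points,
\[
\lambda_1<\lambda_2\ \text{ on }(r,y_0),\qquad \lambda_1>\lambda_2\ \text{ on }(y_0,W).
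\]
Then $r<y_0<W_1<W_2$. If the arcs also have the same $T$, there are $0<s_1<s_2<T$ such that $w_1=w_2$ at $s_1$ and $s_2$, and $y_0<w_1<w_2$ on $(s_1,s_2)$.
\end{lemma}

\begin{proof}
The functions $D_P=(P_1^2-P_2^2)/2$ and $D_Q=(Q_1^2-Q_2^2)/2$ of the level vanish at $r$. By \eqref{PQT},
\[
D_P'=-\frac{2D_P}{P_1+P_2}+\lambda_2-\lambda_1,\qquad
D_Q'=\frac{2D_Q}{Q_1+Q_2}+\lambda_2-\lambda_1 .
\]
The coefficients are integrable on $(r,W)$ because the flight times are finite. So, after multiplication by integrating factors that are positive and continuous on $[r,W]$, both $D_P$ and $D_Q$ increase strictly on $[r,y_0]$ and decrease strictly on $[y_0,W]$.

By \eqref{area}, the two areas $\int_r^{W_i}(P_i+Q_i)$ are equal. If $y_0=r$, then $D_P,D_Q<0$ on $(r,W]$. Hence $W_1<W_2$ and the first area is smaller, a contradiction. So $y_0>r$. If $W_1\ge W_2$, then $D_P(W),D_Q(W)\ge0$. Hence $D_P,D_Q>0$ on $(r,W)$ and the first area is larger, again a contradiction. So $W_1<W_2$. Then $D_P(W)<0$, which forces $y_0<W$.

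On $(r,y_0]$ we have $P_1>P_2$ and $Q_1>Q_2$. If the flight times agree, $w_1$ therefore reaches each level of $(r,y_0]$ earlier than $w_2$ and comes back to it later. Thus $w_2(s)<w_1(s)$ whenever $r<w_1(s)\le y_0$. We take for $(s_1,s_2)$ the component of $\{w_1<w_2\}$ that contains the maximum point of $w_2$.
\end{proof}

The next consequence is a variant of Coppel's uniqueness argument \cite{Co}.

\begin{corollary}\label{cop}
Let $\Gamma$ be a periodic orbit and $W=\min(W_+,W_-)$.
\begin{enumerate}[(i)]
\item The inequality $\lambda_+>\lambda_-$ cannot hold on all of $(0,W)$.
\item Assume that, for some $y_0\in[0,W]$, $\lambda_+-\lambda_-$ is negative on $(0,y_0)$ and positive on $(y_0,W)$. If $\lambda_-(w)/w$ is nonincreasing on $(0,W_-]$, then $\Gamma$ is hyperbolic.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Lemma~\ref{comp} to $w_1=\Gamma_+$ and $w_2=\Gamma_-$. Its first assertion gives (i). In (ii), suppose that $T_+=T_-$ and set $\Omega=e^s\big((w_1)_sw_2-w_1(w_2)_s\big)$. Then $\Omega(s_1)\le0\le\Omega(s_2)$. However, on $(s_1,s_2)$, except perhaps at one point,
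\[
\Omega_s=-e^sw_1w_2\Big(\frac{\lambda_+(w_1)}{w_1}-\frac{\lambda_-(w_2)}{w_2}\Big)<0,
\]
because $\lambda_+(w_1)/w_1>\lambda_-(w_1)/w_1\ge\lambda_-(w_2)/w_2$. This is a contradiction.
\end{proof}

\subsection{The fitted linear oscillator}

Consider an arc of $\lambda$ over a level $y$ near which $\lambda$ is smooth. Let $J=\partial w/\partial P$, so that
\begin{equation}\label{jac}
J_{ss}+J_s+\lambda'(w(s))J=0,\qquad J(0)=0,\quad J_s(0)=1 .
\end{equation}
Differentiating $w(T)=y$ with respect to $P$ we get
\begin{equation}\label{ZJ}
Z=\frac{J(T)}{PQ}.
\end{equation}

As a function of the level, $Z$ satisfies an equation that does not involve $\lambda$:
\begin{equation}\label{Z}
Z'=\frac ZP+\frac1{P^3}+\frac{e^{-T}}{Q^3}.
\end{equation}
To see this, embed the arc in the one-parameter family of neighboring arcs of $\lambda$, and let $\delta$ denote the derivative along the family at a fixed level. By \eqref{PQT} and \eqref{first},
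\[
(P\,\delta P)'=-\delta P,\qquad (\delta T)'=\frac{\delta P}{P^2}+\frac{\delta Q}{Q^2},\qquad Q\,\delta Q=e^{-T}P\,\delta P .
\]
Since $Z=\delta T/(P\,\delta P)$, equation \eqref{Z} follows.

By \eqref{PQT}, the derivative with respect to the level of a function of $(P,Q,T)$ is given by the operator $\cX-\lambda(y)\cL$, where
\[
\cX=-\partial_P+\partial_Q-\Big(\frac1P+\frac1Q\Big)\partial_T,\qquad
\cL=\frac1P\,\partial_P+\frac1Q\,\partial_Q .
\]
Let
\[
\cU=\{(P,Q,T):\ T>0,\ 0<Q<P\le Qe^{T/2}\},
\]
and let $J_\nu$ be the solution of \eqref{jac} when $\lambda'$ is a constant $\nu$. The following properties of the linear oscillator are proved in the Appendix.

\begin{proposition}\label{fit}
There are functions $\ell$ and $\nu$ on $\cU$, analytic in its interior, with the following properties.
\begin{enumerate}[(i)]
\item For $(P,Q,T)\in\cU$ and any $r$, the \emph{fitted force} $\lambda_0(w)=\ell+\nu(w-r)$ has an arc over the level $r$ with data $(P,Q,T)$. Moreover $\nu\le\frac14+\pi^2/T^2$. If $P=Qe^{T/2}$, then $\ell=0$ and $\nu>0$.
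\item In the interior of $\cU$, the function $\cZ(P,Q,T)=J_\nu(T)/(PQ)$ satisfies
\[
(\cX-\ell\cL)\cZ=\frac{\cZ}P+\frac1{P^3}+\frac{e^{-T}}{Q^3}\qquad\text{and}\qquad \cL\cZ>0 .
\]
\end{enumerate}
\end{proposition}

Along an arc of any force $\lambda$, and while its data are in the interior of $\cU$, the difference $\Delta=Z-\cZ(P,Q,T)$ therefore satisfies
\begin{equation}\label{Delta}
\Delta'=\frac{\Delta}P+\big(\lambda(y)-\ell\big)\,\cL\cZ .
\end{equation}
So the hypersurface $Z=\cZ(P,Q,T)$ is without contact for the equations \eqref{PQT} and \eqref{Z} wherever $\lambda(y)\ne\ell$. The next lemma controls the sign of $\lambda(y)-\ell$.

\begin{lemma}\label{twice}
Let $w$ be an arc of $\lambda$ over the level $r$, of height $W$ and with data in $\cU$. Assume that $\lambda$ is strictly convex or strictly concave on $(r,W]$, and let $\lambda_0$ be the fitted force. Then $\lambda-\lambda_0$ changes sign twice in $(r,W)$. In particular, if $\lambda$ is continuous at $r$, then $\lambda(r)>\ell$ in the convex case and $\lambda(r)<\ell$ in the concave case.
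\end{lemma}

\begin{proof}
The function $\lambda-\lambda_0$ has at most two zeros. Suppose that it changes sign at most once. Then Lemma~\ref{comp} applies to $w$ and to the arc of $\lambda_0$, labelled $w_1,w_2$ in a suitable order, and $y_0$ is the only sign change. In either order, $d=w_2-w_1$ satisfies
\[
d_{ss}+d_s+\nu d=(\lambda_1-\lambda_2)(w)\ge0\qquad\text{on }(s_1,s_2).
\]
Moreover $d>0$ on this interval and $d=0$ at its ends. Put $L=s_2-s_1$, multiply by $e^{s/2}\sin(\pi(s-s_1)/L)$ and integrate by parts. We get $\nu-\frac14-\pi^2/L^2\ge0$. Since $L<T$, this contradicts Proposition~\ref{fit}(i).
\end{proof}

\subsection{A criterion for multiplicity two}

\begin{proposition}\label{crit}
Let $\Gamma$ be a non-hyperbolic periodic orbit. Assume that
\begin{enumerate}[(I)]
\item $\lambda_+$ is strictly convex on $(0,W_+]$ and $\lambda_-$ is strictly concave on $(0,W_-]$;
\item $\lambda_+(w)/w$ is nonincreasing on $(0,W_+]$.
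\end{enumerate}
Then $\Gamma$ is double, attracting from the inside and repelling from the outside.
\end{proposition}

\begin{proof}
By Lemma~\ref{return}, the arcs $\Gamma_+$ and $\Gamma_-$ have the same data at the level $0$. We first show that on both arcs the data at every level $y\in[0,W_\pm)$ lie in the interior of $\cU$. Since $P>Q$, this means that
\[
\chi(y)=\log\frac{P(y)}{Q(y)}-\frac{T(y)}2<0 .
\]

As the level tends to the height $W$ of an arc, $T\to0$ and
\begin{equation}\label{tip}
P\sim Q\sim\frac{\lambda(W)T}2,\qquad P^2-Q^2=2\int_0^Tw_s^2\,ds\sim\frac{\lambda(W)^2T^3}6 .
\end{equation}
Hence $\log(P/Q)\sim T/3$, and $\chi<0$ near $W$.

Suppose that $\chi(y)=0$ at some level $y\ge0$ of $\Gamma_+$. The fitted force at this level is $\lambda_0(w)=\nu(w-y)$, with $\nu>0$. By (II), the function
\[
\frac{\lambda_+(w)-\lambda_0(w)}w=\frac{\lambda_+(w)}w-\nu+\frac{\nu y}w
\]
is nonincreasing, which contradicts Lemma~\ref{twice}. Thus $\chi<0$ on $[0,W_+)$.

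It follows that $\chi(0)<0$ on $\Gamma_-$ as well. If $\chi(y)=0$ at a level $y>0$ of $\Gamma_-$, then Lemma~\ref{twice} gives $\lambda_-(y)<\ell=0$. By \eqref{PQT},
\[
\chi'(y)=-\frac12\Big(\frac1P+\frac1Q\Big)+\lambda_-(y)\Big(\frac1{Q^2}-\frac1{P^2}\Big)<0 .
\]
This is impossible at a first zero of $\chi$. Thus $\chi<0$ on $[0,W_-)$.

Consequently, on both arcs, $\Delta$ is continuous on $[0,W_\pm)$ and satisfies \eqref{Delta} on $(0,W_\pm)$. We claim that $\Delta(y)\to0$ as $y\to W_\pm$. By Lemma~\ref{twice}, the fitted slope $\nu$ is the slope of a chord of $\lambda_\pm$ over a subinterval of $(y,W_\pm)$, so it remains bounded. Hence $J(T)$ and $J_\nu(T)$ are both equal to $T-T^2/2+O(T^3)$. By \eqref{ZJ} and \eqref{tip}, $\Delta=O(T)$, as claimed.

By \eqref{Delta}, Proposition~\ref{fit}(ii) and Lemma~\ref{twice}, the function
\[
\Delta(y)\exp\Big(\int_y^{W_\pm}\frac1P\Big)
\]
is strictly increasing on $\Gamma_+$ and strictly decreasing on $\Gamma_-$. It tends to $0$ at $W_\pm$. So $\Delta(0)<0$ on $\Gamma_+$ and $\Delta(0)>0$ on $\Gamma_-$. Since the data at the level $0$ coincide, we obtain
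\[
Z_+<\cZ(P,Q,T)<Z_-,
\]
and Lemma~\ref{return} concludes the proof.
\end{proof}

\section{The two branches of $g/f$}\label{branches}

We return to the functions \eqref{fg}, assume that $f$ vanishes at $v=v_0$, and prove ($\mathbf R_1$)--($\mathbf R_3$). Set
\[
\theta=p\log\frac v{v_0},\qquad a=\frac1p,\qquad b=1-a,\qquad \eta=hv_0^p,
\]
\[
\Phi(\theta)=\frac{e^{a\theta}-1}a+\frac{e^{-b\theta}-1}b,\qquad N(\theta)=\frac1{e^\theta-1}.
\]
The function $\Phi$ is strictly convex, $\Phi=\theta^2/2+O(\theta^3)$, and
\begin{equation}\label{Phi}
\Phi'=e^{a\theta}-e^{-b\theta}=\frac{e^{-b\theta}}N=a\Phi+\frac{1-e^{-b\theta}}b,\qquad \frac{\Phi''}{\Phi'}=a+N .
\end{equation}
We have $f=c_1(\phi(v)-\phi(v_0))$ and $dx=dv/\phi$. Hence $f$ and $F$ are positive constant multiples of $(e^\theta-1)/(1+\eta e^\theta)$ and $\Phi$, respectively. The function
\[
g=\gamma_1v_0e^{a\theta}+\gamma_2v_0^{1-p}e^{-b\theta}-\gamma_0
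\]
is strictly convex in $\theta$, and it can be written as $g=A+B\Phi+C\Phi'$, where
\begin{equation}\label{ABC}
A=g(x_0),\qquad B=ab\,\gamma_2v_0^{1-p}(\sigma+1)>0,\qquad C=\gamma_2v_0^{1-p}(a\sigma-b).
\end{equation}
Note that $C$ is the derivative of $g$ with respect to $\theta$ at $\theta=0$.

Thus $g/f$ is a positive constant multiple of $gN+\eta g/(1+\eta)$. By \eqref{Phi}, this last function is the sum of an affine function of $\Phi$ and
\begin{equation}\label{Lam}
\Lambda=(A+B\Phi)N+C^*e^{-b\theta},\qquad C^*=C\Big(1-\frac{\eta}{b(1+\eta)}\Big).
\end{equation}
For $w>0$ let $\theta_-(w)<0<\theta_+(w)$ be the solutions of $\Phi(\theta)=w$, and set $\Lambda_\pm(w)=\Lambda(\theta_\pm(w))$. Positive constant factors and a common affine term affect neither the convexity of the two branches nor the sign pattern of their difference. So these properties of $\lambda_\pm$ can be read from $\Lambda_\pm$. In the next two lemmas $A$, $C^*$ and $B>0$ are arbitrary constants.

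\begin{lemma}\label{convex}
If $A\ge0$ and $0<B\le2bC^*$, then $\Lambda_+''>0>\Lambda_-''$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Using \eqref{Phi} and $N'=-e^\theta N^2$ we get
\[
\frac{d\Lambda}{d\Phi}=-(A+B\Phi)\,e^{(1+b)\theta}N^3+(B-bC^*)N .
\]
Set $\Psi=(1+a)e^{a\theta}+(1+b)e^{-b\theta}>0$ and $H=2\Phi\Psi-3\Phi'^2$. A second differentiation gives
\begin{align*}
\frac d{d\theta}\Big(\frac{d\Lambda}{d\Phi}\Big)
&=e^{(1+2b)\theta}N^4\Big[(A+B\Phi)\Psi-(2B-bC^*)\Phi'^2\Big]\\
&=e^{(1+2b)\theta}N^4\Big[A\Psi+\frac B2\,H+\frac{2bC^*-B}2\,\Phi'^2\Big].
\end{align*}
Since $\Phi'$ has the sign of $\theta$, it suffices to prove that $H>0$ for $\theta\ne0$. From $a+b=1$ we obtain
\[
\Psi=3\Phi''-(a-b)\Phi',\qquad 3\Psi'-2(a-b)\Psi=(1+a)(1+b)\Phi' .
\]
Therefore
\[
\Big(\frac H\Psi\Big)'=\frac{\Phi'^2}{\Psi^2}\big(3\Psi'-2(a-b)\Psi\big)=(1+a)(1+b)\frac{\Phi'^3}{\Psi^2}.
\]
This has the sign of $\theta$, and $H(0)=0$.
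\end{proof}

\begin{lemma}\label{diff}
Let $B>0$.
\begin{enumerate}[(i)]
\item If $A\ge0$ and $B\ge2bC^*$, then $\Lambda_+>\Lambda_-$ on $(0,\infty)$.
\item If $A\le0$, there is $y_0\in[0,\infty]$ such that $\Lambda_+-\Lambda_-$ is negative on $(0,y_0)$ and positive on $(y_0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $n(w)=N(\theta_+)-N(\theta_-)$ is positive and decreasing, and
\begin{equation}\label{R}
\Lambda_+-\Lambda_-=n(w)\big(A+Bw-C^*R(w)\big),\qquad R(w)=\frac{e^{-b\theta_-}-e^{-b\theta_+}}{n(w)} .
\end{equation}
So $R$ is positive and increasing. We claim that $R(w)/w$ is less than $2b$ and strictly decreasing.

To prove the claim, take for the moment $A=0$, $C^*=1$ and $B\in(0,2b]$. Then $\Lambda$ is analytic at $\theta=0$, with $\Lambda=1+(B/2-b)\theta+O(\theta^2)$. The difference $\Lambda_+-\Lambda_-$ tends to $0$ as $w\to0$, and it is strictly convex by Lemma~\ref{convex}. Hence
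\[
\frac{\Lambda_+-\Lambda_-}w=n(w)\Big(B-\frac{R(w)}w\Big)
\]
is strictly increasing. For $B=2b$ it tends to $0$ as $w\to0$, because $\Lambda$ has no linear term and $\theta_\pm^2=2w+o(w)$. So it is positive, that is, $R(w)/w<2b$. Given $w_1>0$, we may now choose $B=R(w_1)/w_1$. We get $R(w)/w<R(w_1)/w_1$ for $w>w_1$, and the claim is proved.

Statement (i) follows from \eqref{R} and $0<R<2bw$. Let $A\le0$. If $C^*>0$, then $A/w+B-C^*R/w$ is strictly increasing. If $C^*\le0$, then $A+Bw-C^*R$ is strictly increasing. In both cases (ii) follows from \eqref{R}.
\end{proof}

\begin{proof}[Proof of $(\mathbf R_1)$]
Let $\Gamma$ be a periodic orbit, and let $\theta_*<0$ be the value of $\theta$ at its leftmost point. Recall that $g<0$ at $\theta_*$.

Assume first that $A\le0$. By convexity, $g<0$ on $[\theta_*,0)$. On this interval $\lambda_-(w)/w$ is a positive constant multiple of
\[
\frac{-g}{|\theta|}\cdot\frac{|\theta|}{\Phi}\cdot\frac1{|f|}.
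\]
Each factor is positive and nonincreasing in $|\theta|$. For the first one this holds because $-g$ is concave and nonnegative at $0$, for the second because $\Phi$ is convex and vanishes at $0$, and for the third because $f$ is monotone. By Lemma~\ref{diff}(ii) and Corollary~\ref{cop}(ii), $\Gamma$ is hyperbolic.

So, if $\Gamma$ is not hyperbolic, then $A>0$. By Corollary~\ref{cop}(i) and Lemma~\ref{diff}(i), $B<2bC^*$. Thus Lemma~\ref{convex} gives hypothesis (I) of Proposition~\ref{crit}.

Since $g$ is convex, negative at $\theta_*$ and positive at $0$, we have $C>0$. For $\theta>0$, $\lambda_+(w)/w$ is a positive constant multiple of
\[
\Big(\frac A\Phi+B+C\,\frac{\Phi'}\Phi\Big)\cdot\frac1f .
\]
By \eqref{Phi}, $\Phi''/\Phi'$ decreases on $(0,\infty)$. Hence
\[
\Phi'(\theta)=\int_0^\theta\frac{\Phi''}{\Phi'}\,\Phi'>\frac{\Phi''(\theta)}{\Phi'(\theta)}\,\Phi(\theta),
\]
which says that $\Phi'/\Phi$ decreases. So both factors above are positive and decreasing, and hypothesis (II) holds. Proposition~\ref{crit} now gives ($\mathbf R_1$).
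\end{proof}

\begin{proof}[Proof of $(\mathbf R_2)$ and $(\mathbf R_3)$]
When $h=0$ we have $C^*=C$, and \eqref{ABC} gives
\[
2bC-B=ab\,\gamma_2v_0^{1-p}\big(\sigma-(2p-1)\big).
\]
So ($\mathbf R_2$) follows from Lemma~\ref{diff}(i) and Corollary~\ref{cop}(i).

Under the hypotheses of ($\mathbf R_3$), $A=0$ and $2bC>B>0$. Then $f(x_0)=g(x_0)=0<g'(x_0)$, and the eigenvalues at $(x_0,0)$ are purely imaginary. The first Lyapunov constant of a Li\'enard equation at such a point has the sign of $(f'g''-f''g')(x_0)$, which is the sign of $(g/f)'(x_0)$. Here $g/f$ is a positive multiple of $\Lambda=C+(B/2-bC)\theta+O(\theta^2)$. So the constant is negative and the focus is attracting.
\end{proof}

\section*{Appendix: Arcs of the damped linear oscillator}

Here we prove Proposition~\ref{fit}. For $\kappa\in\R$ let $S=S_\kappa$ be the solution of
\[
S''=\kappa S,\qquad S(0)=0,\quad S'(0)=1 .
\]
With $\nu=\frac14-\kappa$ we have $J_\nu(s)=e^{-s/2}S(s)$. Fix $T>0$ and let $\kappa\ge-\pi^2/T^2$, so that $S>0$ on $(0,T)$. Define
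\[
I_\pm=\int_0^TS(t)\,e^{\pm(T-t)/2}\,dt,\qquad K(\kappa,T)=\frac{I_+}{I_-}.
\]

\begin{lemma}\label{mono}
For $\kappa>-\pi^2/T^2$,
\[
\partial_\kappa K<0\qquad\text{and}\qquad \partial_\kappa\Big[\Big(K-\frac1K\Big)S(T)\Big]>0 .
\]
Moreover, $K(\cdot,T)$ maps $[-\pi^2/T^2,\infty)$ bijectively onto $(1,e^{T/2}]$.
\end{lemma}

\begin{proof}
Let $\rho(t)=\partial_\kappa\log S(t)$ on $(0,T]$. From $(S\,\partial_\kappa S'-S'\,\partial_\kappa S)'=S^2$ we get $\rho'=S^{-2}\int_0^tS^2>0$, and $\rho(0+)=0$. So $\rho$ is positive and strictly increasing.

The number $\partial_\kappa\log I_\pm$ is the mean of $\rho$ with respect to the weight $S(t)e^{\pm(T-t)/2}$. The ratio of the two weights, $e^{T-t}$, is strictly decreasing. By Chebyshev's integral inequality, $\partial_\kappa\log I_+<\partial_\kappa\log I_-$. This is the first inequality.

For the second one, write
\[
\Big(K-\frac1K\Big)S(T)=\Big(1+\frac1K\Big)\cdot(I_+-I_-)\cdot\frac{S(T)}{I_-}.
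\]
The three factors are positive, and each has a positive derivative with respect to $\kappa$. For the first factor we have just proved it. For the second, note that $I_+-I_-=2\int_0^TS(t)\sinh\frac{T-t}2\,dt$ and $\rho>0$. For the third, note that $\rho(T)$ exceeds the mean of $\rho$.

For $\kappa=-\pi^2/T^2$ we have $S(T-t)=S(t)$, which gives $K=e^{T/2}$. As $\kappa\to\infty$ the normalized weight $S/\int_0^TS$ concentrates at $t=T$, so $K\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fit}]
For $(P,Q,T)\in\cU$, define $\kappa\ge-\pi^2/T^2$ by $K(\kappa,T)=P/Q$, and set
\[
\nu=\frac14-\kappa,\qquad \ell=\frac{P\,S(T)}{I_+}.
\]
By Lemma~\ref{mono}, these functions are well defined, and they are analytic in the interior of $\cU$. If $P=Qe^{T/2}$, then $\kappa=-\pi^2/T^2$ and $S(T)=0$, so $\ell=0$ and $\nu>0$.

(i) The solution of $w_{ss}+w_s+\ell+\nu(w-r)=0$ with $w(0)=r$ and $w_s(0)=P$ is $w=r+e^{-s/2}Y$, where
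\[
Y(s)=P\,S(s)-\ell\int_0^sS(s-t)\,e^{t/2}\,dt,\qquad Y''-\kappa Y=-\ell e^{s/2}.
\]
The condition $w(T)=r$ is equivalent to the first of the identities
\begin{equation}\label{green}
P\,S(T)=\ell I_+,\qquad -w_s(T)\,S(T)=\ell I_- .
\end{equation}
When it holds, the second one follows by multiplying the equation for $Y$ by $S$ and integrating over $[0,T]$. By our choice of $\ell$ and $\kappa$ we get $w(T)=r$ and, if $S(T)>0$, $w_s(T)=-Q$. If $S(T)=0$, then $Y=PS$, and again $w_s(T)=-Pe^{-T/2}=-Q$.

The function $w_s$ solves the homogeneous linear equation, so its zeros are at distance at least $T$ from each other. Hence it has exactly one zero in $[0,T]$, and $w$ is an arc with data $(P,Q,T)$.

(ii) Let $(P,Q,T)$ be interior to $\cU$, so that $\kappa>-\pi^2/T^2$, and consider the arc constructed in (i). Its part above a level $y\ge r$ is an arc of an affine force with the same $\kappa$ and with $T(y)\le T$. The identities \eqref{green}, applied to this part, give $P(y)/Q(y)=K(\kappa,T(y))$. So its data are interior to $\cU$, and its fitted slope is again $\nu$. By \eqref{ZJ}, $Z(y)=\cZ(P(y),Q(y),T(y))$ for all these levels. Differentiating at $y=r$, where the force equals $\ell$, and using \eqref{Z}, we obtain the equation in (ii).

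Finally, $\cL T=0$ and $\cL(P^2-Q^2)=0$, while $\cL\log(P/Q)=P^{-2}-Q^{-2}<0$. Since $\partial_\kappa K<0$, it follows that $\cL\kappa>0$. We apply $\cL$ to the identity
\[
(P^2-Q^2)\,e^{T/2}\,\cZ=\Big(K-\frac1K\Big)S(T).
\]
The second inequality of Lemma~\ref{mono} then gives $\cL\cZ>0$.
\end{proof}

\end{document}
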